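\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Linear Jacobian type and the annihilator of $f^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Proof}{{\it Proof}\/. }
\newcommand{\QED}{ Q.E.D.\bigbreak}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We construct polynomials $f$ such that the annihilator of $f^s$
is generated by first order operators although the Jacobian ideal is not of
linear type; they need not be Euler homogeneous or Saito-holonomic. We also
answer a question of Narv\'aez Macarro by giving free divisors of linear
Jacobian type in $\C^3$ which are not locally quasi-homogeneous.

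\section{Introduction}

Put $R=\C[y_1,\ldots,y_n]$ and let $D$ be the ring of differential operators
with coefficients in $R$. For a non-constant $f\in R$, the ring $D[s]$ acts on
$R[1/f,s]f^s$, and we write $\Ann(f^s)$ for the annihilator of $f^s$. A vector
field $\delta$ is called logarithmic when $\delta f=\alpha f$ for some
$\alpha\in R$. In this case $\delta-\alpha s$ annihilates $f^s$. We denote by
$\Ann^1(f^s)$ the left ideal generated by all these operators. The polynomial
$f$ is of {\it differential linear type} when
$$\Ann(f^s)=\Ann^1(f^s).$$

For an ideal $I=(a_1,\ldots,a_k)$, consider the map
$R[\xi_1,\ldots,\xi_k]\to R[T]$, $\xi_i\mapsto a_iT$, whose image is the Rees
algebra of $I$. The relation type of $I$ is the least $d\geq1$ such that the
kernel is generated by forms of degree at most $d$ in $\xi$. It does not depend
on the generators. The ideal is of linear type when its relation type is $1$.
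We say that $f$ is of {\it linear Jacobian type} when
$$J(f)=(f,\partial f/\partial y_1,\ldots,\partial f/\partial y_n)$$
is of linear type. Both notions are defined in the same way for holomorphic
germs \cite{CN09}. The ring of germs at a point is flat over $R$, so a
polynomial with either property has it at every point of $\C^n$.

Let $f$ be reduced. The hypersurface $f=0$ is free when its logarithmic vector
fields form a locally free module. It is Saito-holonomic when the
stratification by the integral manifolds of these fields is locally finite
\cite{S80}. It is Euler homogeneous at a point when some reduced local equation
lies in the ideal of its partial derivatives. It is quasi-homogeneous at a point
when, in some holomorphic coordinates centered there, some reduced equation is
weighted homogeneous with positive weights. If we only require non-negative
weights and a positive degree, it is called weakly quasi-homogeneous. The word
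``locally'' means ``at every point of the hypersurface''.

Calder\'on Moreno and Narv\'aez Macarro proved the implications
\begin{equation}\label{eq:chain}
\begin{array}{c}\mbox{free and locally}\\ \mbox{quasi-homogeneous}\end{array}
\Longrightarrow
\begin{array}{c}\mbox{linear}\\ \mbox{Jacobian type}\end{array}
\Longrightarrow
\begin{array}{c}\mbox{differential}\\ \mbox{linear type}\end{array}
\end{equation}
in \cite[Theorem 5.6]{CN02} and \cite[Proposition 1.15]{CN09}. We prove that
neither of them can be reversed.

Fix $e\geq1$, $r\geq0$ and $g,h\in\C[z_1,\ldots,z_r]$. The polynomial $g$ is
arbitrary. We assume throughout that $h$ is either zero or weighted homogeneous,
with positive weights and an isolated critical point at the origin. Put
\begin{equation}\label{eq:F}
F=h+\begin{pmatrix}u_1&u_2\end{pmatrix}
\begin{pmatrix}
x_{11}&x_{12}&w_0&w_1&\cdots&w_{e-1}\\
x_{21}&x_{22}&w_1+g&w_2&\cdots&w_e
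\end{pmatrix}
\begin{pmatrix}v_1\\ v_2\\ t_1\\ \vdots\\ t_e\end{pmatrix}.
\end{equation}
This is a polynomial in the $n=2e+9+r$ variables $u,v,t,x,w,z$. It is
irreducible, because it has degree one in $x_{11}$ with coefficient $u_1v_1$ and
is divisible by neither $u_1$ nor $v_1$.

Theorem \ref{th:dlt} states that $F$ is always of differential linear type. In
Theorem \ref{th:main} we choose $e,g,h$ so that the relation type of $J(F)$ is
arbitrarily large, or so that $F=0$ is not Saito-holonomic, or so that it is not
Euler homogeneous. The simplest example is, up to the names of the variables,
the cubic $\sum_{i=1}^2\sum_{j=1}^3x_{ij}u_iv_j$. Sections \ref{sec:support} to
\ref{sec:jacobian} contain these proofs. Section \ref{sec:free} is independent
of them and treats the first implication in (\ref{eq:chain}). We show in Theorem
\ref{th:free} that the surfaces
$$y^3+(xy+x^2z)^m=0,\qquad m\geq3,$$
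are free and of linear Jacobian type, but not quasi-homogeneous at the origin.

Narv\'aez Macarro noted in \cite[\S1]{N15} that he knew no free divisor of this
kind. For the second implication, the converse holds for weakly Koszul free
divisors \cite[Proposition 2.1]{N15}, by an argument which goes back to Torrelli
\cite{T04}. We know of no earlier example where it fails. Walther \cite{W17}
proved that tame, strongly Euler homogeneous, Saito-holonomic divisors are of
differential linear type, but these are of linear Jacobian type as well. Linear
Jacobian type forces both Euler homogeneity \cite[Remark 1.26]{CN09} and
Saito-holonomicity \cite[\S4]{dV}. Theorem \ref{th:main} shows that differential
linear type forces neither. Other connections between the relation type and the
annihilator are studied in \cite{AP}.

\section{A linear space containing the support of the quotient}
\label{sec:support}

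We have to show that the left $D[s]$-module
$$K=\Ann(F^s)/\Ann^1(F^s)$$
is zero. In this section we prove that it is supported on the linear space
$x_{11}=x_{12}=x_{21}=x_{22}=0$. We need the second implication of
(\ref{eq:chain}) on an algebraic open set, so we recall its proof.

\begin{proposition}{\rm (\cite{CN09})}\label{prop:symbol}
Let $f,c\in R$ with $c\neq0$, and suppose that $J(f)R[1/c]$ is of linear type.
Then every element of $\Ann(f^s)/\Ann^1(f^s)$ is killed by a power of $c$.
\end{proposition}

\Proof
We allow coefficients in $R[1/c]$ and give order one to $s$ and to each
$\partial_{y_i}$. Let $P$ be an operator of order $k$ with $Pf^s=0$, and let
$\sigma(s,\xi)$ be its principal symbol. The coefficient of $s^k$ in $Pf^s$ is
$$\sigma(f,\partial f/\partial y_1,\ldots,\partial f/\partial y_n)\,f^{s-k}.$$
Hence $\sigma$ is a homogeneous relation among the generators of $J(f)$. By the
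assumption it is a combination of linear relations. These are the symbols of the
operators $\delta-\alpha s$ with $\delta f=\alpha f$, and we may take $\delta$
and $\alpha$ to be polynomial. Subtracting the corresponding combination of
operators lowers the order of $P$. By induction,
$P=\sum Q_i(\delta_i-\alpha_is)$. Multiplication on the left by a power of $c$
clears the denominators of the $Q_i$.
\QED

The next two propositions provide the ideals of linear type that we need.

\begin{proposition}\label{prop:sum}
Let $I_1\subset R_1$ and $I_2\subset R_2$ be ideals of linear type in finitely
generated $\C$-algebras. Then the ideal $I$ which they generate in
$R_1\otimes_\C R_2$ is of linear type.
\end{proposition}

\Proof
By a theorem of Valla \cite{V80}, an ideal $I$ of a Noetherian ring $A$ is of
linear type if and only if the natural map
$\Sym_{A/I}(I/I^2)\to\gr_I(A)$ is bijective. In our case
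$I^k=\sum_{i+j=k}I_1^i\otimes I_2^j$, and the tensor product is over a field.
Therefore
$$\gr_I(R_1\otimes R_2)=\gr_{I_1}(R_1)\otimes\gr_{I_2}(R_2).$$
In degree one this gives
$I/I^2=(I_1/I_1^2\otimes R_2/I_2)\oplus(R_1/I_1\otimes I_2/I_2^2)$. Thus the
natural map for $I$ is the tensor product of those for $I_1$ and $I_2$.
\QED

\begin{proposition}\label{prop:quadric}
Put $q=\sum_{i=1}^Ny_iy_{N+i}$ with $N\geq1$. The ideal
$(q,uy_1,\ldots,uy_{2N})$ of $\C[u,y_1,\ldots,y_{2N}]$ is of linear type.
\end{proposition}

\Proof
Let $\eta$ correspond to $q$ and $\xi_i$ to $uy_i$. We have the linear relations
$$y_i\xi_j-y_j\xi_i,\qquad u\eta-c,\quad\mbox{where }
c=\sum_{i=1}^Ny_{N+i}\xi_i.$$
The determinantal ring $S=\C[y,\xi]/(y_i\xi_j-y_j\xi_i)$ is a domain of
dimension $2N+1$. The element $c$ is not zero in $S$, since the substitution
$\xi=y$ sends it to $q$. The ring $S[u,\eta]/(u\eta-c)$ is spanned over $S$ by
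the powers of $u$ and the powers of $\eta$, so $\eta\mapsto c/u$ embeds it in
$S[u,1/u]$. Hence it is a domain of dimension $2N+2$. It maps onto the Rees
algebra, which has the same dimension, so the map is an isomorphism.
\QED

\begin{theorem}\label{th:support}
Every element of $K$ is killed by a power of each of the four variables
$x_{ij}$.
\end{theorem}

\Proof
Write $F=h+u_1\ell_1+u_2\ell_2$, where
$$\ell_1=x_{11}v_1+x_{12}v_2+\sum_{k=1}^ea_kt_k,\qquad
\ell_2=x_{21}v_1+x_{22}v_2+\sum_{k=1}^eb_kt_k.$$
Here $a_k=w_{k-1}$, $b_1=w_1+g$, and $b_k=w_k$ for $k\geq2$. In $R[1/x_{11}]$ we
put $\lambda=x_{21}/x_{11}$ and
$$c_k=b_k-\lambda a_k,\quad x'=x_{22}-\lambda x_{12},\quad v'=\ell_1,\quad
u'=u_1+\lambda u_2.$$
Replacing $w_1,\ldots,w_e,x_{22},v_1,u_1$ successively by
$c_1,\ldots,c_e,x',v',u'$ is a triangular change of coordinates on
$x_{11}\neq0$. It gives
$$F=h+u'v'+u_2q,\qquad q=\ell_2-\lambda\ell_1=x'v_2+\sum_{k=1}^ec_kt_k.$$
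Since $h$ lies in the ideal of its partial derivatives, $J(F)R[1/x_{11}]$ is
the sum of the three ideals
$$(\partial h/\partial z_i)_i,\qquad (u',v'),\qquad
(q,\,u_2x',\,u_2v_2,\,u_2c_k,\,u_2t_k)_k.$$
They involve disjoint sets of variables. The first is zero or generated by a
regular sequence, and the second is generated by a regular sequence, so both are
of linear type. The third is of linear type by Proposition \ref{prop:quadric}.
Adjoining variables and localizing preserve linear type. Propositions
\ref{prop:sum} and \ref{prop:symbol} now give the assertion for $x_{11}$.

For $x_{21}$ we exchange the roles of the two rows. Then
$\lambda=x_{11}/x_{21}$ and $c_k=a_k-\lambda b_k$, and $c_e,\ldots,c_1$ replace
$w_{e-1},\ldots,w_0$ in this order. The rest of the argument is unchanged. For
$x_{12}$ and $x_{22}$ we use the symmetry of $F$ which exchanges $v_1$ with
$v_2$ and the first column with the second.
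\QED

\section{The annihilator along the linear space}

Put $P_{ij}=\partial_{x_{ij}}$ and
$$\Delta=P_{11}P_{22}-P_{12}P_{21}.$$
Since $P_{ij}F=u_iv_j$, the symbol of $\Delta$ is a quadratic relation among the
partial derivatives of $F$. We will see that $\Delta$ nevertheless lies in
$\Ann^1(F^s)$. It appears as the lower order term left by a cancellation, and
its coefficient is, up to sign, the trace of a linear vector field. Traces of
logarithmic vector fields were used earlier in the study of the logarithmic
comparison theorem \cite{CMNC}, \cite{GS}.

\begin{proposition}\label{prop:delta}
The operator $\Delta$ belongs to $\Ann^1(F^s)$.
\end{proposition}

\Proof
Put $Q_k=\partial_{w_k}$ and $t_{e+1}=0$. For $1\leq k\leq e$ we have
$Q_kF=u_1t_{k+1}+u_2t_k$. Hence the following vector fields kill $F$, and so
belong to $\Ann^1(F^s)$:
\begin{eqnarray*}
A_j&=&u_1P_{2j}-u_2P_{1j},\\
B_i&=&v_1P_{i2}-v_2P_{i1},\\
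C_{kj}&=&t_{k+1}P_{1j}+t_kP_{2j}-v_jQ_k,\\
\theta&=&\sum_{i=1}^2u_i\partial_{u_i}-\sum_{j=1}^2v_j\partial_{v_j}
-\sum_{k=1}^et_k\partial_{t_k}.
\end{eqnarray*}
The elements $u_i,v_j,t_k,P_{ij},Q_k$ commute with each other, and direct
expansion gives
\begin{eqnarray*}
u_i\Delta&=&P_{i1}A_2-P_{i2}A_1,\\
v_j\Delta&=&P_{1j}B_2-P_{2j}B_1,\\
t_k\Delta&=&P_{11}C_{k2}-P_{12}C_{k1}-Q_kB_1.
\end{eqnarray*}
So these operators are in $\Ann^1(F^s)$. From $y\partial_y=\partial_yy-1$ we get
$$\theta=\sum_i\partial_{u_i}u_i-\sum_j\partial_{v_j}v_j
-\sum_k\partial_{t_k}t_k+e.$$
The operator $\Delta$ commutes with every term of this expression. Therefore we
have the identity
\begin{equation}\label{eq:trace}
e\Delta=\Delta\theta-\sum_i\partial_{u_i}\,u_i\Delta
+\sum_j\partial_{v_j}\,v_j\Delta+\sum_k\partial_{t_k}\,t_k\Delta
\end{equation}
in $D$. The right hand side is in $\Ann^1(F^s)$, and $e\neq0$.
\QED

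One operator with constant coefficients is enough to remove all of $K$. The last
step of the next proof is the usual argument behind Kashiwara's description of
modules supported on a submanifold.

\begin{theorem}\label{th:dlt}
The polynomial $F$ in {\rm (\ref{eq:F})} is of differential linear type.
\end{theorem}

\Proof
For $P\in D[s]$ we have
$$\Delta^NP=\sum_{k=0}^N\binom Nk(\mathrm{ad}\,\Delta)^k(P)\,\Delta^{N-k}.$$
The map $\mathrm{ad}\,\Delta$ lowers the degree in the variables $x_{ij}$, so
$\Delta^NP\in D[s]\Delta$ for large $N$. By Proposition \ref{prop:delta}, every
element of $D[s]/\Ann^1(F^s)$ is killed by a power of $\Delta$. In particular
this holds for the elements of $K$.

Suppose $K\neq0$. By Theorem \ref{th:support}, we can multiply a non-zero
element by a suitable monomial in the $x_{ij}$ to obtain $\mu\in K$ with
$\mu\neq0$ and $x_{ij}\mu=0$ for all $i,j$. Consider the ideal
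$${\mathfrak b}=\{p\in\C[\xi_{11},\xi_{12},\xi_{21},\xi_{22}]\mid
p(P_{11},P_{12},P_{21},P_{22})\,\mu=0\}.$$
It is not zero, since a power of $\Delta$ kills $\mu$. It is stable under
partial differentiation, since
$$x_{ij}\,p(P)\,\mu=-\frac{\partial p}{\partial\xi_{ij}}(P)\,\mu.$$
Hence $1\in{\mathfrak b}$, which contradicts $\mu\neq0$.
\QED

The factor $e$ in (\ref{eq:trace}) is essential: the theorem is false if we keep
only the first two columns of the matrix.

\begin{example}\rm
Put $f=\sum_{i,j=1}^2x_{ij}u_iv_j$. We have $\Delta f^s=0$, and we claim that
$\Delta\notin\Ann^1(f^s)$. Suppose the contrary. Let $\Theta$ be the set of
vector fields killing $f$ and put $E=u_1\partial_{u_1}+u_2\partial_{u_2}$. The
ideal $\Ann^1(f^s)$ is generated by $s-E$ and $\Theta$, and
$[\Theta,E]\subset\Theta$. Applying $\sum P_ks^k\mapsto\sum P_kE^k$, we get
$\Delta\in D\Theta$.

Write $f=y^TSy$ with $y=(u_1,u_2,v_1,v_2)^T$ and $S$ symmetric. Then $\det S$ is
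a non-zero constant times $d^2$, where $d=x_{11}x_{22}-x_{12}x_{21}$. For
$\delta=\sum a_{ij}P_{ij}+\sum b_l\partial_{y_l}$ in $\Theta$, put
$$\bar\delta=\sum a_{ij}|_{y=0}\,P_{ij},\qquad
N=(\partial b_l/\partial y_k)_{l,k}|_{y=0}.$$
The terms of degree one and two in $y$ of $\delta f=0$ give $b_l|_{y=0}=0$ and
$\bar\delta(S)+N^TS+SN=0$. Multiplying by $S^{-1}$ and taking the trace, we find
$\mathrm{tr}\,N=-\bar\delta(d)/d$. So $\bar\delta$ is logarithmic for $d$, and
$$\delta\equiv\bar\delta+\bar\delta(d)/d\quad\mbox{modulo }\sum_lDy_l.$$
Let $D_x$ be the Weyl algebra in the $x_{ij}$. Since
$D/\sum Dy_l=\C[\partial_y]\otimes D_x$, the operator $\Delta$ lies in the left
ideal of $D_x$ generated by these operators $\bar\delta+\bar\delta(d)/d$.

The partial derivatives of $d$ form a regular sequence, so its logarithmic
fields are generated by the Euler field and the linear fields killing $d$. Thus
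$\Delta$ lies in the left ideal generated by these linear fields and
$\sum x_{ij}P_{ij}+2$. After the Fourier transform $P_{ij}\mapsto\xi_{ij}$,
$x_{ij}\mapsto-\partial_{\xi_{ij}}$, all these generators kill
$1/\det(\xi_{ij})$. The transform of $\Delta$ sends this function to $1$, a
contradiction.
\end{example}

\section{The Jacobian ideal and the logarithmic vector fields}
\label{sec:jacobian}

When $g=h=0$, the polynomial $F$ is a cubic with vanishing Hessian, of the
classical kind studied by Gordan, Noether and Perazzo. We first estimate the
degrees of the relations among its partial derivatives.

\begin{proposition}\label{prop:relation}
Let $r=0$ and $g=h=0$. The relation type of $J(F)$ is at least $e+1$, both in
$R$ and in the ring of germs at the origin.
\end{proposition}

\Proof
The ideal $J(F)$ is generated by the partial derivatives of $F$, which are
quadratic forms. Hence the defining ideal of the Rees algebra is homogeneous in
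the variables of $R$. Its reduction modulo the maximal ideal of the origin is
the ideal ${\mathfrak p}$ of relations with constant coefficients among the
partial derivatives. Suppose that the relation type is at most $e$ in either
ring. Then ${\mathfrak p}$ is generated in degrees at most $e$.

The derivatives with respect to $u,v,t$ have degree one in $(x,w)$, and the
others have degree zero. The ideal ${\mathfrak p}$ is homogeneous for the
corresponding grading. Setting the variables of degree one equal to zero
therefore maps ${\mathfrak p}$ onto the kernel ${\mathfrak p}_0$ of
$$\C[\xi_{ij},\eta_0,\ldots,\eta_e]\to\C[u,v,t],\qquad
\xi_{ij}\mapsto u_iv_j,\quad\eta_k\mapsto u_1t_{k+1}+u_2t_k,$$
where $t_0=t_{e+1}=0$. So ${\mathfrak p}_0$ is also generated in degrees at most
$e$. It is bigraded by the degrees in $\xi$ and in $\eta$.

The elements of ${\mathfrak p}_0$ of bidegree $(i,0)$ are multiples of
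$\det\xi=\xi_{11}\xi_{22}-\xi_{12}\xi_{21}$. Consider a polynomial
$\sum_kp_k(\xi)\eta_k$ of bidegree $(i,1)$, and let $\bar p_k$ be the image of
$p_k$. This polynomial is in ${\mathfrak p}_0$ if and only if
$$u_1\bar p_{k-1}+u_2\bar p_k=0,\qquad k=1,\ldots,e.$$
These equations imply that $u_2^e$ divides $\bar p_0$, which has degree $i$ in
$u$. If $i<e$, then $\bar p_0=0$, all the $\bar p_k$ vanish, and all the $p_k$
are multiples of $\det\xi$.

Thus every bihomogeneous element of ${\mathfrak p}_0$ of total degree at most
$e$ and of degree at most one in $\eta$ is a multiple of $\det\xi$. By our
assumption, the same then holds for all elements of bidegree $(e,1)$. But
$$\sum_{k=0}^e(-\xi_{11})^k\,\xi_{21}^{\,e-k}\,\eta_k$$
is such an element, and it is not a multiple of $\det\xi$.
\QED

Next we show that the logarithmic vector fields of $F$ detect the polynomial
$g$. Let $Z$ be the subspace $u=v=t=x=w=0$, with coordinates $z$. A bar denotes
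restriction to $Z$. For a vector field $\delta$ we put
$\bar\delta=\sum_i\overline{\delta(z_i)}\,\partial_{z_i}$.

\begin{proposition}\label{prop:fields}
Let $e=2$. Let $p\in Z$ be a point where $g$ vanishes to order at least $2$ and
$h$ to order at least $4$. Let $\delta$ be a germ of a holomorphic vector field
at $p$ with $\delta F=\alpha F$, where $\alpha$ is holomorphic. Then
$\delta(p)=\bar\delta(p)$, and
$$\bar\delta h=\bar\alpha h,\qquad
\bar\delta g\in(g,h,\partial h/\partial z_1,\ldots,\partial h/\partial z_r).$$
\end{proposition}

\Proof
We have $F=F_0+gu_2t_1+h$, where $F_0$ is the cubic obtained for $g=h=0$. The
last two terms have order at least $4$ at $p$. The terms of order two in
$\delta F=\alpha F$ give
$$\sum_y\delta(y)(p)\,\frac{\partial F_0}{\partial y}=0,$$
where $y$ runs over the variables $u,v,t,x,w$. These partial derivatives are
$$\begin{array}{l}
x_{11}v_1+x_{12}v_2+w_0t_1+w_1t_2,\quad x_{21}v_1+x_{22}v_2+w_1t_1+w_2t_2,\\
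x_{1j}u_1+x_{2j}u_2,\quad w_0u_1+w_1u_2,\quad w_1u_1+w_2u_2,\\
u_iv_j,\quad u_1t_1,\quad u_1t_2+u_2t_1,\quad u_2t_2.
\end{array}$$
They are linearly independent, so $\delta(p)=\bar\delta(p)$. The derivatives of
$F-h$ all vanish on $Z$, so restricting $\delta F=\alpha F$ to $Z$ gives
$\bar\delta h=\bar\alpha h$.

For the last assertion, restrict $\delta F=\alpha F$ to $x=w=0$, and reduce
modulo the ideal generated by $g$, $h$ and the $\partial h/\partial z_i$. Then
$F$ and its derivatives with respect to $u,v,t$ become zero, and we obtain
$$\sum_{i,j}\delta(x_{ij})\,u_iv_j+\delta(w_0)\,u_1t_1
+\delta(w_1)(u_1t_2+u_2t_1)+\delta(w_2)\,u_2t_2+\delta(g)\,u_2t_1\equiv0.$$
The generators of the ideal depend only on $z$, so we may compare coefficients
in the expansion in $u,v,t$. The coefficient of $u_1t_2$ gives
$\overline{\delta(w_1)}\equiv0$, and that of $u_2t_1$ gives
$\overline{\delta(w_1)}+\bar\delta g\equiv0$. Hence $\bar\delta g\equiv0$.
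\QED

In part (2) of the following theorem we use the four lines with varying cross
ratio of \cite{C99}, with more lines added.

\begin{theorem}\label{th:main}
Differential linear type does not imply linear Jacobian type. More precisely,
there are irreducible polynomials of differential linear type with each of the
following properties.
\begin{enumerate}
\item[\rm (1)] For any given $e\geq1$, it is a cubic form in $2e+9$ variables
whose Jacobian ideal has relation type at least $e+1$.
\item[\rm (2)] For any given $N\geq1$, it has $N+15$ variables, and all its
logarithmic vector fields vanish on an $N$-dimensional linear space. In
particular, its zero set is not Saito-holonomic.
\item[\rm (3)] It has $15$ variables, and its zero set is not Euler homogeneous
at the origin.
\end{enumerate}
\end{theorem}

\Proof
By Theorem \ref{th:dlt}, it is enough to choose $e,g,h$ in (\ref{eq:F}). Part
(1) is Proposition \ref{prop:relation}.

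For (2), take $e=2$, $r=N+2$, $h=0$ and
$$g=z_1z_2(z_1+z_2)\prod_{i=3}^{N+2}(z_1+z_iz_2).$$
Let $L\subset Z$ be the subspace $z_1=z_2=0$, and let $\delta$ be a logarithmic
field of $F$ at $p\in L$. By Proposition \ref{prop:fields} we have
$\bar\delta g\in(g)$. The displayed factors of $g$ are distinct primes in the
local ring at $p$, so $\bar\delta$ preserves the ideal of each of them. Write
$\bar\delta z_1=az_1$ and $\bar\delta z_2=bz_2$. Then
\begin{eqnarray*}
\bar\delta(z_1+z_2)&=&a(z_1+z_2)+(b-a)z_2,\\
\bar\delta(z_1+z_iz_2)&=&a(z_1+z_iz_2)+\bigl((b-a)z_i+\bar\delta z_i\bigr)z_2.
\end{eqnarray*}
The first identity shows that $z_1+z_2$ divides $b-a$, and the second that
$z_1+z_iz_2$ divides $(b-a)z_i+\bar\delta z_i$. Hence every $\bar\delta z_i$
vanishes on $L$, and $\delta(p)=\bar\delta(p)=0$. Each point of $L$ is therefore
a logarithmic stratum, and the stratification is not locally finite.

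For (3), take $e=2$, $r=2$ and
$$g=z_1^2+z_2^2,\qquad h=z_1^4+z_2^5.$$
Let $\delta F=\alpha F$ at the origin. The equation $\bar\delta h=\bar\alpha h$
gives
$$\bar\delta=\bar\alpha\left(\frac{z_1}4\partial_{z_1}
+\frac{z_2}5\partial_{z_2}\right)
+\kappa\left(5z_2^4\partial_{z_1}-4z_1^3\partial_{z_2}\right)$$
for some germ $\kappa$. In particular $\delta(0)=\bar\delta(0)=0$, and
$$\bar\delta g\equiv\alpha(0)\left(\frac12z_1^2+\frac25z_2^2\right)
\quad\mbox{modulo }(z_1,z_2)^3.$$
By Proposition \ref{prop:fields}, $\bar\delta g$ is congruent to a constant
multiple of $z_1^2+z_2^2$ modulo $(z_1,z_2)^3$. Hence $\alpha(0)=0$.

Suppose now that $\delta(cF)=cF$ for a unit $c$ and a vector field $\delta$.
Then $\delta F=\alpha F$ with $\alpha=1-\delta(c)/c$. Since $\delta(0)=0$, we
get $\alpha(0)=1$, a contradiction.
\QED

The smallest of these examples has $11$ variables. We do not know the least
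dimension in which the two linear type conditions differ.

\section{Free divisors of linear Jacobian type}\label{sec:free}

In this section $R=\C[x,y,z]$. For $m\geq3$ we put
$$\varphi=xy+x^2z,\qquad f=y^3+\varphi^m.$$
We also use the abbreviations
$$\begin{array}{c}
a=y+2xz,\qquad b=x^2,\qquad\gamma=m\varphi^{m-1},\\[2pt]
\alpha=3(y-2xz),\qquad\beta=12z^2+mx^{m-2}(y+xz)^{m-1}.
\end{array}$$
Since $y^2=(y-2xz)a+4z^2b$, the partial derivatives of $f$ are
\begin{equation}\label{eq:partials}
f_x=\gamma a,\qquad f_y=3y^2+x\gamma=\alpha a+\beta b,\qquad f_z=\gamma b.
\end{equation}
If $f_z=0$, then $\varphi=0$, and $f_y=0$ then gives $y=0$. So the critical set
of $f$ is the union of the $x$-axis and the $z$-axis. In particular $f$ is
reduced.

\begin{proposition}\label{prop:basis}
The surface $f=0$ is free. A basis of its logarithmic vector fields is
\begin{eqnarray*}
\chi&=&(3-m)x\partial_x+my\partial_y+(2m-3)z\partial_z,\\
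\delta_1&=&b\,\partial_x-a\,\partial_z,\\
\delta_2&=&\alpha\,\partial_x-\gamma\,\partial_y+\beta\,\partial_z.
\end{eqnarray*}
\end{proposition}

\Proof
We have $\chi\varphi=3\varphi$, and so $\chi f=3mf$. By (\ref{eq:partials}),
$$(b,0,-a)\times(\alpha,-\gamma,\beta)=-(f_x,f_y,f_z).$$
Hence $\delta_1f=\delta_2f=0$, and the determinant of the coefficients of
$\chi,\delta_1,\delta_2$ is $-3mf$. Saito's criterion \cite{S80} says that $n$
logarithmic fields of a reduced $f$ form a basis when their determinant is a
unit times $f$. This proves the proposition.
\QED

The next proof follows the criterion of \cite[Proposition 1.11]{N15}.

\begin{proposition}\label{prop:ljt}
The polynomial $f$ is of linear Jacobian type.
\end{proposition}

\Proof
We have $J(f)=(f_x,f_y,f_z)$. The symbols
$$\sigma_1=b\xi-a\zeta,\qquad\sigma_2=\alpha\xi-\gamma\eta+\beta\zeta$$
are linear relations among these generators. So
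$S=R[\xi,\eta,\zeta]/(\sigma_1,\sigma_2)$ maps onto the Rees algebra. Over
$R[1/f]$, the symbols of $\chi,\delta_1,\delta_2$ form a basis of the linear
forms, and the first is mapped to $3mfT$. Hence the map becomes bijective after
inverting $f$. It remains to show that $f$ is not a zero divisor in $S$.

Let $V\subset\C^6$ be the zero set of $\sigma_1,\sigma_2,f$, and project it to
the surface $f=0$. At a smooth point, $\sigma_1$ and $\sigma_2$ are independent,
so the fiber has dimension $1$. At $(x,0,0)$ we have $\sigma_1=x^2\xi$, and at
$(0,0,z)$ we have $\sigma_2=12z^2\zeta$. So the fibers over the singular points
other than the origin have dimension at most $2$. The fiber over the origin has
dimension $3$. Therefore $\dim V=3$, and $\sigma_1,\sigma_2,f$ is a regular
sequence in the local ring of $\C^6$ at every point of $V$. At the other points
of $\sigma_1=\sigma_2=0$, the function $f$ is a unit. Thus $f$ is not a zero
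divisor in $S$.
\QED

\begin{theorem}\label{th:free}
For every $m\geq3$, the surface $y^3+(xy+x^2z)^m=0$ is a free divisor of linear
Jacobian type which is not quasi-homogeneous at the origin. For $m\geq4$ it is
not even weakly quasi-homogeneous there. No such free divisor exists in an
ambient space of dimension less than $3$.
\end{theorem}

\Proof
Freeness and linear Jacobian type are Propositions \ref{prop:basis} and
\ref{prop:ljt}. The fields $\chi,\delta_1,\delta_2$ vanish at the origin. Since
$m\geq3$, their linear parts are $\chi$, $-y\partial_z$ and $3y\partial_x$. The
linear part of any logarithmic field at the origin is therefore
$$c_0\chi+c_1\,y\partial_z+c_2\,y\partial_x,\qquad c_0,c_1,c_2\in\C.$$
It is triangular, with eigenvalues
\begin{equation}\label{eq:eigen}
c_0(3-m),\qquad c_0m,\qquad c_0(2m-3).
\end{equation}
Suppose that a local equation is weighted homogeneous in some holomorphic
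coordinates, with weights not all zero. The Euler field of these weights is
logarithmic, and the eigenvalues of its linear part are the weights. Eigenvalues
do not depend on the coordinates, so the weights are the numbers
(\ref{eq:eigen}) for some real $c_0\neq0$. For $m=3$ one of them is zero. For
$m\geq4$ two of them have opposite signs. This proves the first two assertions.

In dimension one a reduced divisor is smooth. A reduced plane curve of linear
Jacobian type is Euler homogeneous \cite[Remark 1.26]{CN09} and has isolated
singularities. By K.~Saito's theorem \cite{S71}, an isolated hypersurface
singularity whose equation lies in the ideal of its partial derivatives is
quasi-homogeneous. This proves the last assertion.
\QED

\begin{thebibliography}{99}

\bibitem{AP} J.~\`Alvarez Montaner and F.~Planas-Vilanova, Divisors of expected
Jacobian type, arXiv:2004.08652.

\bibitem{C99} F.~J.~Calder\'on Moreno, Logarithmic differential operators and
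logarithmic de Rham complexes relative to a free divisor, Ann. Sci. \'Ecole
Norm. Sup. 32 (1999), 701--714.

\bibitem{CMNC} F.~J.~Calder\'on Moreno, D.~Mond, L.~Narv\'aez Macarro and
F.~J.~Castro Jim\'enez, Logarithmic cohomology of the complement of a plane
curve, Comment. Math. Helv. 77 (2002), 24--38.

\bibitem{CN02} F.~J.~Calder\'on Moreno and L.~Narv\'aez Macarro, The module
$Df^s$ for locally quasi-homogeneous free divisors, Compositio Math. 134 (2002),
59--74.

\bibitem{CN09} F.~J.~Calder\'on Moreno and L.~Narv\'aez Macarro, On the
logarithmic comparison theorem for integrable logarithmic connections, Proc.
London Math. Soc. 98 (2009), 585--606.

\bibitem{dV} A.~del Valle Rodr\'{\i}guez, On strong Euler-homogeneity and
Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on
free divisors, arXiv:2504.21829.

\bibitem{GS} M.~Granger and M.~Schulze, On the formal structure of logarithmic
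vector fields, Compositio Math. 142 (2006), 765--778.

\bibitem{N15} L.~Narv\'aez Macarro, A duality approach to the symmetry of
Bernstein--Sato polynomials of free divisors, Adv. Math. 281 (2015), 1242--1273.

\bibitem{S71} K.~Saito, Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen, Invent. Math. 14 (1971), 123--142.

\bibitem{S80} K.~Saito, Theory of logarithmic differential forms and logarithmic
vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{T04} T.~Torrelli, On meromorphic functions defined by a differential
system of order 1, Bull. Soc. Math. France 132 (2004), 591--612.

\bibitem{V80} G.~Valla, On the symmetric and Rees algebras of an ideal,
Manuscripta Math. 30 (1980), 239--255.

\bibitem{W17} U.~Walther, The Jacobian module, the Milnor fiber, and the
$D$-module generated by $f^s$, Invent. Math. 207 (2017), 1239--1287.

\end{thebibliography}

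\end{document}
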